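# Trilinear and quadrilinear character sums in arbitrarily short ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouvry, Shparlinski and Xi obtained power savings for sums of $\chi(k+mn)$ and $\chi(k\ell+mn)$ with arbitrary weights, when the variables exceed $p^{1/5+\eta}$ and $p^{1/8+\eta}$ respectively. We prove a transference theorem that reduces both sums to linear sums. With classical inputs it lowers $1/5$ to $1/8$. With the recent zero-free half-plane for Dirichlet $L$-functions it lowers both exponents to $0$. We also prove an explicit quadrilinear bound that is optimal under GRH. Finally, we obtain a power saving for $\chi(ak\ell+bmn)$, uniformly in $a,b$, once the sum has $p^{1/2+\eta}$ terms and each weight has $p^\eta$ entries.

## 1. Introduction

Let $\chi$ be a non-principal character modulo a prime $p$, let $p\nmid ab$, and let $K,L,M,N<p$ be positive integers. Put
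$$\mathfrak Q=\sum_{k\le K}\sum_{\ell\le L}\sum_{m\le M}\sum_{n\le N}\alpha_{\ell,m}\beta_{k,n}\,\chi(ak\ell+bmn).$$
The case $L=1$ is the *trilinear* sum. Fix $\eta>0$. We say that there is a *power saving* if, for all complex weights,
$$\mathfrak Q\ll\|\alpha\|_2\|\beta\|_2\,(KLMN)^{1/2}p^{-\kappa},$$
where $\kappa>0$ and the implied constant depend only on the fixed parameters.

### Previous results

Fouvry, Shparlinski and Xi [FSX1], extending [FS], proved two bounds for arbitrary weights.

* Their trilinear bound (Theorem 2.5) requires $K(MN)^2>p$. For $K=M=N$ the threshold is $p^{1/5}$. They reach $p^{1/8}$ only for $\alpha\equiv1$ (Theorem 2.1).
* Their quadrilinear bound (Theorem 2.7) requires, among other conditions, $(KLMN)^3>p\,(|a|KL+|b|MN)^2$. For equal ranges and small $a,b$ the threshold is $p^{1/8}$.

In [FSX2] they reach $p^{1/6}$ for trilinear sums of $\chi(g(k)+mn)$ with arbitrary weights and $\deg g\in\{2,3\}$. The linear case is not stated there, but we regard $1/6$ as the exponent to beat.

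Write $\mathrm{ZF}(\theta)$ for the statement that no Dirichlet $L$-function vanishes in $\Re s>\theta$. The preprint [OAI] proves $\mathrm{ZF}(7/8)$. A proof of GRH, which is $\mathrm{ZF}(1/2)$, was announced by Alpöge in November 2026; see [Guo, §6.2] and also [Liu]. We have not checked these works. The statement $\mathrm{ZF}(\theta)$ is used as a black box, and only in Theorems 1(ii) and 2.

It does not bound $\mathfrak Q$ directly. For equal ranges, Cauchy–Schwarz followed by a termwise use of GRH returns only the trivial bound.

### New results

**Theorem 1.** *Suppose that $KL\le MN$, $K\ge M$ and $M,N\ge p^\eta$. There is a power saving, uniformly for $|a|,|b|\le p^\kappa$, in each of the following cases:*

*(i) $MN\ge p^{1/4+\eta}$;*

*(ii) $\mathrm{ZF}(\theta)$ holds for some $\theta<1$, as it does by [OAI].*

**Theorem 2.** *Assume $\mathrm{ZF}(\theta)$ with $1/2\le\theta<1$. If $K=L=M=N=X<p^{1/2}$ and $a,b\in\{\pm1\}$, then*
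$$\mathfrak Q\ll_\varepsilon\|\alpha\|_2\|\beta\|_2\,X^{1+\theta}p^\varepsilon .$$

The trivial exponent of $X$ is $2$. The theorem gives $15/8$ by [OAI], and $3/2$ under GRH. The exponent $3/2$ is optimal: take $\alpha_{\ell,m}=\bar\chi(\ell)1_{\ell=m}$ and $\beta_{k,n}=\bar\chi(ak+bn)$.

**Theorem 3.** *If $KN\ge p^\eta$, $LM\ge p^\eta$ and $KLMN\ge p^{1/2+\eta}$, there is a power saving, uniformly in all $a,b$ coprime to $p$.*

This range contains every range in which Theorem 2.5 or 2.7 of [FSX1] saves a power. For equal ranges, the threshold exponents compare as follows.

| Sum with arbitrary weights | [FSX1] | Here, classical inputs | Here, with [OAI] |
|---|---|---|---|
| trilinear, small $a,b$ | $1/5$ | $1/8$ | $0$ |
| quadrilinear, small $a,b$ | $1/8$ | $1/8$ | $0$ |

Theorem 3 gives $1/6$ and $1/8$ respectively for *all* $a,b$. We do not optimise $\kappa$ in Theorems 1 and 3; their gain is in the range.

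For example, Theorem 1(ii) gives primes $p_1,p_2,p_3\le p^\eta$ such that $p_1p_2+p_3$ is a quadratic non-residue, for all large $p$. In [FSX1] the primes have size $p^{1/5+\eta}$.

Theorem 1 comes from a statement about arbitrary bounded functions.

**Theorem 4 (transference).** *For $0<\eta,\sigma<1$ there is $\kappa>0$ with the following property. Let $K,L,M,N$ be positive integers, put $Z=MN$, and suppose that $KL\le Z$, $K\ge M$ and $M,N\ge Z^\eta$. Let $f:\mathbb Z\to\mathbb C$ satisfy $|f|\le1$ and*
$$\sum_{z\in\mathcal P}f(\pm z)z^{it}\ll Z^{1-\sigma}\tag{1}$$
*for both signs, all arithmetic progressions $\mathcal P\subset[1,2Z]$ and all $|t|\le Z^4$. Then, for weights bounded by $1$,*
$$\sum_{\ell\le L,\ m\le M}\ \sum_{|k|\le K,\ |n|\le N}\alpha_{\ell,m}\beta_{k,n}f(k\ell+mn)\ll KLMN\,Z^{-\kappa}.$$

Its proof uses the large sieve, the Halász–Montgomery duality argument and a quantitative form of Wiener's lemma on measures without atoms. The proof of Theorem 3 uses the shifts of Burgess, Karatsuba and Friedlander–Iwaniec [FI], including the two-dimensional shift of [FSX1]. It counts solutions by the geometry of numbers, in the spirit of [BGKS].

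## 2. Conventions and tools

Write $[X]=\{1,\dots,X\}$ and $\mathrm e(x)=e^{2\pi ix}$. Put
$$v=(\ell,m),\qquad w=(k,n),\qquad P=KN,\qquad R=LM.$$
Averages $\mathbb E$ and probabilities refer to independent uniform variables.

We use a parameter $H=\lfloor Z^h\rfloor$ in §3 and $H=\lfloor p^h\rfloor$ in §6, where $h>0$ is sufficiently small. The notation $A\lesssim B$ means $A\ll H^CB$ with $C$ independent of $h$. Thus logarithms and divisor functions are $\lesssim1$. An event is *negligible* if its probability is $O(H^{-1/2})$.

**Bounded weights suffice.** Let $F$ be an $R\times P$ matrix with entries bounded by $1$. Let $\Delta$ be the maximum of $|\mathbb E\,\alpha_v\beta_wF_{vw}|$ over weights bounded by $1$. Its operator norm satisfies
$$\|F\|^4\le\operatorname{tr}(FF^*)^2=\sum_{v',w'}F_{v'w'}\sum_{v,w}\bar F_{vw'}\bar F_{v'w}F_{vw}\le(PR)^2\Delta .$$
So in Theorems 1 and 3 it suffices to prove $\Delta\ll p^{-\kappa}$.

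**Typical pairs.** By the divisor bound, $d=\ell_1m_2-\ell_2m_1$ takes any given value with probability $\ll R^{-1+\varepsilon}$. For a fixed integer $c\neq0$ and $x\in[X]$, the event $\gcd(c,x)>H$ has probability $\ll|c|^\varepsilon/H$.

**Mean values** ([Mo, Chs. 2, 6, 7], [IK, Chs. 7, 9]). Let $T\ge1$. If the reals $\lambda_j$ are $\gamma$-spaced, then
$$\int_{-T}^T\Big|\sum_j a_je^{i\lambda_jt}\Big|^2dt\ll(T+\gamma^{-1})\|a\|_2^2.\tag{2}$$
For $A(\psi,t)=\sum_{z\le X}a_z\psi(z)z^{it}$ we have
$$\sum_{\psi\bmod q}\int_{-T}^T|A(\psi,t)|^2dt\ll(X+qT)\|a\|_2^2,\tag{3}$$
$$\sum_{q\le Q}\ \sum_{\substack{\psi\bmod q\\ \text{primitive}}}\max_{|t|\le T}|A(\psi,t)|^2\ll(X+Q^2T)\log(2X)\,\|a\|_2^2.\tag{4}$$
The additive large sieve states that
$$\sum_{r\le Q}\ \sum_{\substack{c\bmod r\\ (c,r)=1}}\Big|\sum_{z\le X}a_z\mathrm e(cz/r)\Big|^2\ll(X+Q^2)\|a\|_2^2.$$

**Exponential sums** ([Ti, Theorems 5.9, 5.13], [IK, Ch. 8]). Let $r\ge2$ and $J=2^{r-1}$. If $\lambda\le|g^{(r)}|\le A\lambda$ on an interval of length at most $X$, where $X\ge1$, then over that interval
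$$\sum_j\mathrm e(g(j))\ll AX\lambda^{1/(2J-2)}+X^{1-2/J}\lambda^{-1/(2J-2)}.\tag{5}$$
If $g'$ is monotone and stays at distance at least $\lambda$ from $\mathbb Z$, the sum is $O(1/\lambda)$ (Kusmin–Landau).

**Lattice points.** If the points of a lattice $\Lambda$ in a symmetric convex body $\mathcal C$ span the ambient space, Blichfeldt's bound gives
$$\#(\Lambda\cap\mathcal C)\ll\operatorname{vol}(\mathcal C)/\det\Lambda.\tag{6}$$
A line through $0$ meets $[K]\times[N]$ in at most $P^{1/2}$ points. Hence, for $\Lambda\subset\mathbb Z^2$ of index $e$ and $w\in[K]\times[N]$,
$$\Pr(w\in\Lambda)\ll e^{-1}+P^{-1/2}.\tag{7}$$

**Zero-free half-planes.** Assume $\mathrm{ZF}(\theta)$ and let $\xi$ be a non-principal character modulo $Q$. Littlewood's argument (see [Ti, §14.2]) gives $L(s,\xi)\ll(Q(2+|\Im s|))^\varepsilon$ for $\Re s\ge\theta+\varepsilon$. Perron's formula then gives the standard bound
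$$\sum_{z\le x}\xi(z)z^{it}\ll x^\theta\,(Qx(2+|t|))^\varepsilon.\tag{8}$$

## 3. Proof of Theorem 4

Put $T=MN/(KL)$. The hypotheses give
$$T\ge1,\qquad RT\le Z\le P,\qquad PRT=Z^2,\qquad L\le N.$$
We may assume that $f$ vanishes outside $[-2Z,2Z]$. In §§3.1–3.3 we use (1) only for $|t|\le Z^3$. The symbol $c_0$ denotes positive constants independent of $h$.

### 3.1. Reduction to residue classes

For given $k,\ell$ there are $\ll Z^{1+\varepsilon}/H+M$ pairs $(m,n)$ with $|k\ell+mn|<Z/H$. These terms are negligible. By the symmetry $w\mapsto-w$, we may therefore assume that $f$ is supported on $[Z/H,2Z]$.

Fix a smooth $W\ge0$, supported on $[-2,2]^2$, with $W\ge1$ on $[-1,1]^2$. By Cauchy–Schwarz it suffices to save a power of $Z$ in $\mathbb E|C(v_1,v_2)|$, where
$$C(v_1,v_2)=\frac1P\sum_{w\in\mathbb Z^2}W\Big(\frac kK,\frac nN\Big)f(v_1\cdot w)\overline{f(v_2\cdot w)}\ll1.$$

Let $d=\ell_1m_2-\ell_2m_1$. Let $g$ be the product of the four numbers $\gcd(\ell_1,m_1)$, $\gcd(\ell_2,m_2)$, $\gcd(\ell_1,\ell_2)$ and $\gcd(m_1,m_2)$. For $d\ne0$, let $d_0$ be the largest divisor of $d$ composed of primes dividing $g$. Call $(v_1,v_2)$ *good* if the four gcds are at most $H$ and
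$$\ell_i\ge L/H,\qquad m_i\ge M/H,\qquad |d|\ge R/H,\qquad d_0\le H^5.$$

The other pairs are negligible. Only the last condition needs comment. By Rankin's trick, there are $\ll H^4Z^\varepsilon$ possible values of $d_0\le Z$ when $g\le H^4$. Each value above $H^5$ divides $d\ne0$ with probability $\ll Z^\varepsilon H^{-5}$.

For a good pair put $q=|d|/d_0$, so that $R\lesssim q\le R$. A prime dividing both $d$ and $\ell_1\ell_2m_1m_2$ divides $g$. Hence
$$\rho\equiv\ell_2/\ell_1\equiv m_2/m_1\pmod q$$
is a well-defined unit. With $z_i=v_i\cdot w$ we have
$$k=(z_1m_2-z_2m_1)/d,\qquad n=(z_2\ell_1-z_1\ell_2)/d.\tag{9}$$
So $(z_1,z_2)\in\mathbb Z^2$ comes from an integral $w$ exactly when $z_2\equiv\rho z_1\pmod q$ and a condition modulo $d_0$ holds.

To separate the variables in $W$, put $x=\log(z_1/Z)$ and $y=T\log\frac{z_2m_1}{z_1m_2}$. Then
$$\frac kK=\frac{Lm_2}{d}\,e^x\,T(1-e^{y/T}),\qquad \frac nN=\frac M{m_1}e^x-\frac{K\ell_1}{Nm_1}\cdot\frac kK.$$
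Multiply $W$ by smooth cutoffs in $\log z_1$ and $\log z_2$, with bounded derivatives, equal to $1$ for $Z/H\le z_i\le2Z$ and vanishing unless $Z/(2H)\le z_i\le4Z$. Call the product $\Phi(x,y)$.

On its support we have $e^{\pm x}\lesssim1$ and $e^{\pm y/T}\lesssim1$, so $|k/K|\le2$ forces $|y|\lesssim1$. Thus $\Phi$ is supported in $[-Y,Y]^2$, where $Y$ is a fixed positive power of $H$. The formulas above show that its derivatives of order at most $4$ are $\lesssim1$. If $\omega$ is a fixed bump function equal to $1$ on $[-1,1]$, then
$$\Phi(x,y)=\omega(y/Y)\iint\widehat\Phi(s,u)e^{i(sx+uy)}\,ds\,du,\qquad \widehat\Phi(s,u)\lesssim(1+s^2+u^2)^{-2},$$
uniformly over good pairs. The range $\max(|s|,|u|)>Z$ contributes $\lesssim1/Z$ to $C$. By the rapid decay of $\widehat\omega$, we also have
$$\omega(y/Y)=\frac YT\int_{-T}^T\nu(t)\Big(\frac{z_1m_2}{z_2m_1}\Big)^{it}dt+O(Z^{-3}),$$
where $\nu\ll1$ does not depend on the pair.

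Now fix $s,u,d_0$ and the classes of $z_1,z_2$ modulo $d_0$. By the triangle inequality this costs a factor $\lesssim1$. Let $f_1(z)$ and $f_2(z)$ be $f(z)z^{i(s-uT)}$ and $f(z)z^{-iuT}$, restricted to these classes. Both satisfy (1) for $|t|\le T$. Define a function on $\mathbb Z/q\mathbb Z$ by
$$\phi_{q,t}(c)=\frac qZ\sum_{z\equiv c\ (q)}f_1(z)z^{it},$$
and define $\phi'_{q,t}$ in the same way from $f_2$. We give $\mathbb Z/q\mathbb Z$ its probability measure.

Since $YZ^2/(PTq)=YR/q\lesssim1$, it remains to prove
$$\mathbb E\,1_{\rm good}|I|\lesssim Z^{-c_0},\qquad I=\int_{-T}^T\nu(t)\Big(\frac{m_2}{m_1}\Big)^{it}\big\langle\phi_{q,t},\phi'_{q,t}(\rho\,\cdot)\big\rangle\,dt,\tag{10}$$
where only good pairs with the chosen $d_0$ are counted.

Within a class modulo $q$, the numbers $\log z$ are spaced by $\gg q/Z$. Also $qT\le Z$. So (2) gives
$$\|\phi_{q,t}\|_\infty\ll1,\qquad\int_{-T}^T\|\phi_{q,t}\|_2^2\,dt\ll1,\tag{11}$$
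and likewise for $\phi'$. In particular $I\ll1$. Therefore any set of $\lesssim RZ^{-c_0}$ moduli $q$ may be discarded in (10).

### 3.2. The case $L\ge M$

For a character $\psi$ modulo $q$, put $\phi^\psi(c)=\mathbb E_\rho\,\bar\psi(\rho)\phi(\rho c)$, the average being over units. This is an orthogonal decomposition, and
$$\langle\phi,\phi'(\rho\,\cdot)\rangle=\sum_\psi\bar\psi(\rho)\langle\phi^\psi,\phi'^{\,\psi}\rangle.$$

**Lemma 5.** *Let $V=Z^{-\sigma/10}$. For all but $\lesssim RV^2$ moduli $q\le R$, we have $\|\phi_{q,t}^\psi\|_2^2\le V$ for all $\psi$ and all $|t|\le T$.*

*Proof.* Let $\psi$ be induced by the primitive character $\psi^*$ modulo $q^*$. On the orbit $\gcd(c,q)=e$, the function $\phi^\psi$ vanishes unless $q^*\mid q/e$. In that case it is a bounded multiple of $\psi^*(c/e)$. Moreover
$$\|\phi^\psi_{q,t}\|_2^2=Z^{-1}\sum_zf_1(z)z^{it}\overline{\phi_{q,t}^\psi(z)}.$$
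If this exceeds $V$, splitting into orbits and applying Möbius inversion gives some $e\mid q$ with
$$\Big|\sum_zf_1(ez)\overline{\psi^*(z)}z^{it}\Big|\gtrsim VZ.$$
Trivially $e\lesssim1/V$. Splitting $z$ into classes modulo $q^*$ and using (1) gives $q^*\gtrsim VZ^\sigma$.

For each $e$, apply (4) to the cube of this Dirichlet polynomial. Since $R^2T\le Z^2$, there are $\lesssim V^{-6}$ possible $\psi^*$. Each conductor $q^*$ has at most $R/q^*$ multiples up to $R$. So there are $\lesssim RV^{-8}Z^{-\sigma}=RV^2$ exceptional moduli. ∎

Given $d,m_1,m_2$, there are $\lesssim L/M$ good pairs, and $R^{-2}L/M=(RM^2)^{-1}$. So it suffices to bound, for each non-exceptional $q$,
$$S=M^{-2}\sum_{\substack{m_1,m_2\le M\\(m_1m_2,q)=1}}|I|^2,\qquad\text{where }\rho\equiv m_2/m_1.$$
On the group of pairs $(\psi,t)$, with counting measure times Lebesgue measure, put
$$G(\psi,t)=1_{|t|\le T}\,\nu(t)\langle\phi_{q,t}^\psi,\phi'^{\,\psi}_{q,t}\rangle,\qquad D(\psi,t)=\frac{1_{|t|\le2T}}M\sum_{m\le M}\bar\psi(m)m^{it}.$$
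By (11) and Lemma 5, $\|G\|_1\ll1$ and $\|G\|_\infty\ll V^{1/2}$.

Take $j=\lceil1/\eta\rceil$, so that $M^j\ge qT$. Then (3), applied to $D^j$, gives $\|D\|_{2j}\lesssim1$. Expanding the square and using Hölder's inequality,
$$S\le\iint|G(\xi)G(\xi')|\,|D(\xi\xi'^{-1})|^2\,d\xi\,d\xi'\le\|G\|_1\|G\|_{j/(j-1)}\|D\|_{2j}^2\lesssim V^{1/(2j)}.$$
This proves (10), and hence the theorem, when $L\ge M$.

### 3.3. The case $L\le Z^{-\delta}\min(M,N)$

Here $\delta>0$ is any fixed number. Note that $R/Z=L/N\le Z^{-\delta}$.

**Lemma 6.** *Let $V=Z^{-\min(\sigma/2,\delta)/10}$. For all but $\lesssim RV$ moduli $q\le R$, we have $\|\phi_{q,t}\|_2^2\le V$ for all $|t|\le T$.*

*Proof.* First fix $t$ and put $S(\vartheta)=Z^{-1}\sum_zf_1(z)z^{it}\mathrm e(\vartheta z)$. By Parseval,
$$\sum_{q\le R}\|\phi_{q,t}\|_2^2\le R\sum_{r\le R}\frac1r\sum_{\substack{c\bmod r\\(c,r)=1}}|S(c/r)|^2\ll R\Big(Z^{-\sigma/2}+\frac RZ\Big)\ll RV^{10}.\tag{12}$$
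For $r\le Z^{\sigma/2}$ we used $S(c/r)\ll rZ^{-\sigma}$, which follows from (1). For larger $r$ we used the additive large sieve dyadically.

Next let $\phi,\tilde\phi$ be bounded functions with periods $q,\tilde q\le R$, and let $1\le|\tau|\le2T$. We claim that
$$\frac1Z\sum_{Z/H\le z\le2Z}\phi(z)\overline{\tilde\phi(z)}z^{i\tau}\lesssim|\tau|^{-1/2}+\frac RZ.\tag{13}$$
Let $E(\vartheta)=Z^{-1}\sum z^{i\tau}\mathrm e(\vartheta z)$, summed over the same range. By (5) with $r=2$, we have $E(\vartheta)\lesssim|\tau|^{-1/2}$. By Kusmin–Landau, $E(\vartheta)\ll(Z\|\vartheta\|)^{-1}$ when $\|\vartheta\|\ge H|\tau|/Z$.

Since $R|\tau|\ll Z$, every row and column sum of the matrix $\big(|E(c/q-\tilde c/\tilde q)|\big)_{c,\tilde c}$ is $\lesssim|\tau|^{-1/2}+R/Z$. Expanding $\phi,\tilde\phi$ in additive characters and applying Schur's test proves (13).

For each exceptional $q$ choose $t_q\in[-T,T]$ with $\|\phi_{q,t_q}\|_2^2>V$. Put $u_q(z)=\phi_{q,t_q}(z)z^{-it_q}$. Then
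$$Z^{-1}\sum_zf_1(z)\overline{u_q(z)}=\|\phi_{q,t_q}\|_2^2>V.$$
Take a maximal family of exceptional moduli whose $t_q$ are $V^{-5}$-spaced, and let $J$ be its size. Summing over the family and using Cauchy–Schwarz and (13), we get
$$(JV)^2\lesssim J+J^2V^{5/2}.$$
As $h$ is small, $J\lesssim V^{-2}$.

Thus all the $t_q$ lie in $\lesssim V^{-2}$ intervals of length $2V^{-5}$. The $t$-derivative of $\|\phi_{q,t}\|_2^2$ is $O(\log Z)$. So there is a set of $\lesssim V^{-8}$ points $t\in[-T,T]$ such that every exceptional $q$ has $\|\phi_{q,t}\|_2^2\ge V/2$ at one of them. Now (12) proves the lemma. ∎

Put $X=M/L\ge Z^\delta$. Divide the good pairs with non-exceptional $q$ into classes according to $(\ell_1,\ell_2,d)$. There are $\ll L^2R=R^2/X$ classes. In each class $q$ and $\rho$ are fixed, so by (11) and Lemma 6,
$$I=\int_{-T}^TG(t)(m_2/m_1)^{it}dt,\qquad\|G\|_1\ll1,\qquad\|G\|_\infty\ll V^{1/2}.$$

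Enlarge the class to all solutions of $\ell_1m_2-\ell_2m_1=d$ with $M/H\le m_i\le M$. With $e=\gcd(\ell_1,\ell_2)$, these have the form $m_i=(j+j_i)\ell_i/e$. Here $j_1,j_2$ are fixed reals and $j$ runs over an interval of $\lesssim X$ integers. The numbers $j+j_1$, $j+j_2$ and $|j_2-j_1|=e|d|/(\ell_1\ell_2)$ all lie in $[X/H,XH^3]$. So the $r$-th derivative of $\tau\log(m_2/m_1)$ with respect to $j$ has size $|\tau|X^{-r}H^{O(r)}$.

For $V^{-1/4}\le|\tau|\le2T$, take the least $r\ge2$ with $|\tau|\le X^{r-1/2}$. Then $r\ll1/\delta$, and for $r\ge3$ we have $X^{-3/2}<|\tau|X^{-r}\le X^{-1/2}$. In all cases (5) gives
$$\sum_j(m_2/m_1)^{i\tau}\lesssim XZ^{-c_0}.$$
Expanding the square, and treating $|t-t'|<V^{-1/4}$ trivially, we obtain
$$\sum_j|I|^2\lesssim X\big(V^{1/4}+Z^{-c_0}\big).$$
Cauchy–Schwarz and summation over the classes prove (10).

### 3.4. The remaining cases

Let $\kappa_1$ be the saving from §3.2 with parameters $\eta/2,\sigma$. Choose $\delta$ small in terms of $\kappa_1$ and $\eta$. Two cases remain. In both we enlarge the ranges and extend the weights by zero.

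* If $MZ^{-\delta}<L<M$, multiply $L$ and $N$ by $\lceil M/L\rceil$.
* If $NZ^{-\delta}<L<M$, then $T\le N/L<Z^\delta$. Replace $K$ by $K'=\lceil T\rceil K$, and interchange $k\leftrightarrow n$ and $\ell\leftrightarrow m$. The new parameters are $(N,M,L,K')$.

In each case §3.2 applies with a new value $Z'\in[Z,2Z^{1+\delta}]$, and $Z'^3\le Z^4$. The number of terms has grown by a factor $O(Z^{2\delta})$, which the saving $Z^{-\kappa_1}$ absorbs. ∎

## 4. Proof of Theorem 1

Put $A=\max(|a|,|b|)$. Regard $(ak,bn)$ as the new variable $w$, and apply Theorem 4 with $f=\chi$ and parameters $(AK,L,M,AN)$. This loses a factor $A^2$, which is acceptable. Here $p^{2\eta}\le Z\le p^3$, so $M,N\ge Z^{\eta/3}$.

It remains to verify (1) for some small $\sigma$. We may assume that $\mathcal P$ has common difference $e\le Z^\sigma<p$, since otherwise (1) is trivial.

**Case (ii).** Divide $\mathcal P$ by the gcd of $e$ and its first term. Detect the resulting progression with characters $\psi$ modulo a divisor of $e$. Each $\chi\psi$ is non-principal, so (8) gives (1).

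**Case (i).** We may assume $\eta<1/4$. We use [HP, Theorem 1.2], which refines results of Enflo and Chang. For a real polynomial $g$ of degree $d$, any $r\ge1$ and $B<p^{1/2+1/(4r)}$, it gives
$$\sum_{x<j\le x+B}\chi(j)\mathrm e(g(j))\ll_{r,d}B^{1-1/r}p^{(r+1+d(d+1)/2)/(4r^2)}\log^2p.$$
For $B=\lceil p^{1/4+\eta/2}\rceil$ and large $r$, this saves a power of $p$ depending only on $d$ and $\eta$.

Take $\sigma\le\eta/24$. Discard the terms $z<Z^{1-\sigma}$. Cut the rest of $\mathcal P$ into blocks $z=z_0+ej$ with $0\le j<B$, leaving fewer than $B$ terms. On each block $ej/z_0\ll p^{-\eta/4}$. Hence $t\log z$ is a polynomial in $j$ of degree $O(1/\eta)$, up to an error $O(1/p)$. Since $\chi(z)=\chi(e)\chi(z_0\bar e+j)$, the displayed bound gives (1) for small $\sigma$. ∎

## 5. Proof of Theorem 2

Let $F=(\chi(v\cdot w))$, with $v\in[X]^2$ and integral $w\in[-X,X]^2$. Let $F_Y$ consist of the rows with $v$ primitive and $Y\le|v|<2Y$. Row $gv$ is $\chi(g)$ times row $v$, so
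$$\|F\|^2\ll\sum_{Y\ll X\ \text{dyadic}}\frac XY\|F_Y\|^2.$$
It therefore suffices to prove
$$\|F_Y\|^4\ll p^\varepsilon\big(X^4Y^2+(XY)^{2+2\theta}\big).\tag{14}$$

By a dyadic decomposition and symmetry, we may replace $\chi$ by $f=\chi1_{[Z,2Z)}$, where now $1\le Z\ll XY$. The fourth power of the resulting norm is $\ll\sum_{v_1,v_2}|C(v_1,v_2)|^2$, where
$$C(v_1,v_2)=\sum_{w\in\mathbb Z^2}e^{-|w|^2/X^2}f(v_1\cdot w)\overline{f(v_2\cdot w)}.$$
The terms $v_1=v_2$ contribute $O(X^4Y^2)$.

Otherwise $q=|\det(v_1,v_2)|$ satisfies $0<q<p$. Since both vectors are primitive, $(z_1,z_2)=(v_1\cdot w,v_2\cdot w)$ runs over a lattice $z_2\equiv\rho z_1\pmod q$ with $\rho$ a unit.

Each $(q,\rho)$ arises from $O(Y^2/q)$ pairs. Indeed, $(\ell_1,\ell_2)$ and $(m_1,m_2)$ form a basis of this lattice, and the longer has length $\asymp Y$. By (6) there are $O(Y^2/q)$ choices for the longer vector. The other is then determined up to sign and $O(1)$ multiples of it.

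Put $e^x=z_1z_2/Z^2$ and $e^y=z_2|v_1|/(z_1|v_2|)$, so that $x,y\ll1$. By (9),
$$\frac{|w|^2}{X^2}=\frac{|z_1v_2-z_2v_1|^2}{q^2X^2}=e^x\big(A\sinh^2(y/2)+B\big),\qquad A\asymp\Big(\frac{ZY}{qX}\Big)^2,\quad B\ge0.$$
Let $T=1+ZY/(qX)$, and let $\Phi(x,y)$ be the Gaussian weight times fixed smooth cutoffs in $x$ and $y$. Then $\partial_x^i\partial_y^j\Phi\ll T^j(1+T|y|)^{-2}$ for $i,j\le2$, uniformly in $B$. Hence
$$\widehat\Phi(s,t)\ll\nu(s,t):=T^{-1}(1+s^2)^{-1}(1+t^2/T^2)^{-1}.$$

Apply Fourier inversion and sort the terms by $g=\gcd(z_1,q)=\gcd(z_2,q)$. Cauchy–Schwarz gives
$$|C|^2\ll p^\varepsilon\sum_{g\mid q}\iint\nu(s,t)\,\Big|\frac1{\varphi(q/g)}\sum_{\psi\bmod q/g}\psi(\rho)S_g(\psi,s-t)\overline{S_g(\psi,-s-t)}\Big|^2ds\,dt,$$
where $S_g(\psi,t)=\sum_{Z/g\le z<2Z/g}\chi\psi(z)z^{it}$.

Sum the right side over the units $\rho$, using orthogonality. Bound one factor $S_g$ by (8), which applies because $p\nmid q$. Bound the other in mean square by (3), dyadically in $t$. The result is
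$$\ll p^\varepsilon\sum_{g\mid q}\frac{g^2}q\,Z^{2\theta}\,\frac1T\Big(\frac{qT}g+\frac Zg\Big)\frac Zg\ll p^\varepsilon Z^{1+2\theta}\frac XY.$$
Multiplying by $Y^2/q$ and summing over $q$ proves (14). ∎

## 6. Proof of Theorem 3

### 6.1. Set-up

Assume $\eta\le1/10$ and, by symmetry, $P\ge R$.

Suppose first that $P>p^{2/3}$. Write
$$\chi(ak\ell+bmn)=\chi(\ell n)\chi(ak/n+bm/\ell),$$
and fix whichever of $\ell,m$ has the shorter range. Then $bm/\ell$ runs over $Y\ge p^{\eta/2}$ distinct residues. The congruence $kn'\equiv k'n$ has $\ll p^\varepsilon(P+P^2/p)$ solutions. Karatsuba's bound [FSX1, Theorem A.1] states that
$$\sum_{x,y}A_xB_y\chi(x+y)\ll_r\|A\|_1^{1-1/r}\|A\|_2^{1/r}\|B\|_\infty\big(Yp^{1/(4r)}+Y^{1/2}p^{1/(2r)}\big)$$
when $B$ is supported on $Y$ residues. For large $r$ this gives a power saving. So from now on $R\le P\le p^{2/3}$.

Let $\lambda\equiv b/a\pmod p$ and $\Lambda=\{(a',b')\in\mathbb Z^2:b'\equiv\lambda a'\pmod p\}$. In this section put
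$$Z=\min_{(a',b')\in\Lambda\setminus\{0\}}\big(|a'|KL+|b'|MN\big),\qquad\mu=\frac{\max(KM,LN)}Z,\qquad\delta=\frac\eta{10}.$$
If $\mu\ge1$ or $Z<p$, a minimal vector has $|a'|,|b'|<p$. Its coordinates are then non-zero and coprime. In that situation we replace $(a,b)$ by it, which does not change $|\mathfrak Q|$. Write $B(v,w)=ak\ell+bmn$.

Put $G(x_1,x_2)=|\mathbb E_{t\in[H]}\chi(x_1+t)\bar\chi(x_2+t)|$. After choosing $h$, fix $r$ with $H^r\ge p$. Weil's bound gives
$$\sum_{x_1,x_2\in\mathbb F_p}G(x_1,x_2)^{2r}\ll p,\qquad\sum_{x\in\mathbb F_p}G(x,x+s)^{2r}\ll p^{1/2}\quad(0<|s|<H).\tag{15}$$
The first estimate is [FSX1, Lemma 3.2]. For the second, expand the power and let $\epsilon(t)$ be the signed multiplicity of $t$ among $t_1,\dots,t_{2r}$. Weil's bound applies unless $\epsilon(t)\equiv\epsilon(t-s)$ modulo the order of $\chi$ for all $t$. As $\epsilon$ has finite support, this forces $\epsilon\equiv0$ modulo that order. Then every $t_j$ is repeated, which leaves $O(H^r)$ tuples.

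Below we discard negligible events and call the remaining event *good*. For a random variable $\mathbf x$, put $\operatorname{col}(\mathbf x)=\sum_y\Pr(\text{good},\ \mathbf x=y)^2$. For any function $\Psi\ge0$, Hölder's inequality gives
$$\mathbb E\,1_{\rm good}\Psi(\mathbf x)\le\Big(\operatorname{col}(\mathbf x)\sum_y\Psi(y)^{2r}\Big)^{1/(2r)}.\tag{16}$$

### 6.2. The case $\mu\ge p^\delta$

By the symmetry $(k,\ell,a)\leftrightarrow(n,m,b)$, assume $\mu=KM/Z$. Then $|a|L\mu\le M$ and $|b|N\mu\le K$.

For $1\le u\le\mu/H^2$ and $s,t\in[H]$, shift
$$m\mapsto m+a\ell us,\qquad k\mapsto k+bnut.$$
This changes the normalised sum by $O(1/H)$. It turns $z=B(v,w)$ into $z+ab\ell nu(s+t)$. With $x\equiv z/(ab\ell nu)$, Cauchy–Schwarz gives
$$\Delta^2\ll H^{-1}+\max_{s_1\ne s_2\in[H]}\mathbb E\,G(x+s_1,x+s_2).$$

Outside a negligible event we have $z\ne0$, $\ell\ge L/H$, $n\ge N/H$ and $\gcd(a\ell,bn)\le H^3$. Given $z$ and $y=\ell nu$, there are then $\lesssim1$ choices for $(\ell,n,u)$. For each of them, the number of choices for $(k,m)$ is
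$$\lesssim1+\min\Big(\frac K{|b|N},\frac M{|a|L}\Big)\ll\mu.$$
So each pair $(z,y)$ has probability $\lesssim1/(PR)$.

We have $0<|z|\le Z$ and $1\le y\le PR/Z$. By the divisor bound, $zy'\equiv z'y\pmod p$ has $\lesssim PR(1+PR/p)$ solutions. Hence
$$\operatorname{col}(x)\lesssim(PR)^{-1}+p^{-1}\ll p^{-1/2-\eta}.$$
Now (15) and (16) finish this case.

### 6.3. The case $\mu<p^\delta$: reduction to counting

Let $w'=(k',n')$ be uniform on $|k'|\le K/H^2$, $|n'|\le N/H^2$. Outside a negligible event, we have
$$|\det(v_1,v_2)|\ge R/H,\qquad|\det(w,w')|\ge P/H^4,\qquad p\nmid B(v_i,w'),$$
$$\ell_i\ge L/H,\qquad m_i\ge M/H,\qquad\gcd(\ell_i,m_i)\le H.$$
For the second condition, suppose for instance that $K\ge N$. Given $k,n'$ and $n\ge N/H$, its failure confines $k'$ to an interval of length $2K/H^3$. The third condition then follows from (7), applied to $v_i$. Note that $p\nmid\det(w,w')$, because $P\le p^{2/3}$.

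Apply Cauchy–Schwarz to remove $\beta$, and shift $w\mapsto w+tw'$ with $t\in[H]$. This gives
$$\Delta^2\ll H^{-1/2}+\mathbb E\,1_{\rm good}G(x_1,x_2),\qquad x_i\equiv B(v_i,w)/B(v_i,w').$$
By (15) and (16), it suffices to prove
$$\operatorname{col}(x_1,x_2)\lesssim p^{-1-2\delta}.\tag{17}$$

Let $\Gamma$ be the matrix with columns $w,w'$. We use the following fact.

**Lemma 7.** *Let $D$ be a non-singular integral $2\times2$ matrix whose entries have gcd $c$. Then $\ll c\,|\det D|^\varepsilon$ sublattices of $\mathbb Z^2$ contain its row lattice. The same holds for columns.*

*Proof.* By the Smith normal form, we may take the row lattice to be $c\mathbb Z\times c'\mathbb Z$. A lattice containing it has a basis $(i,0),(x,j)$ with $i\mid c$, $j\mid c'$ and $0\le x<i$. ∎

### 6.4. Proof of (17) when $Z\le p^{1/2+\delta}$

Here $(a,b)$ is the minimal vector. We add the conditions $\gcd(B(v_i,w),B(v_i,w'))\le H^4$ to the good event. Their failure is negligible. Indeed, we may assume $\gcd(a\ell_i,bm_i)\le H^3$. For each divisor $e>H^4$ of $B(v_i,w')$, the condition $e\mid B(v_i,w)$ then defines a lattice of index at least $H$, and (7) applies.

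Let $V$ have rows $v_1,v_2$, and put $A=\operatorname{diag}(a,b)$ and $D=VA\Gamma$. The entries of $D$ are $B(v_i,w)$ and $B(v_i,w')$, of size at most $Z$. Given $x_i$, the $i$-th row is a multiple, by at most $H^4$, of a primitive vector in a fixed lattice of index $p$. By (6), the pair $(x_1,x_2)$ leaves $\lesssim(1+Z^2/p)^2$ choices for $D$.

Given $D$, Lemma 7 leaves $\lesssim1$ choices for the row lattice of $\Gamma$ and the column lattice of $V$. Fix these lattices and one good solution $(V,\Gamma)$. Any other has the form $(VS',S\Gamma)$, with $S,S'\in GL_2(\mathbb Z)$ and $S'=AS^{-1}A^{-1}$. The lower bounds for the determinants give
$$S_{11},S_{22}\lesssim1,\quad S_{12}\lesssim\frac KN,\quad S_{21}\lesssim\frac NK,\quad S'_{12}\lesssim\frac ML,\quad S'_{21}\lesssim\frac LM.$$
Since $S'_{12}=\pm aS_{12}/b$ and $\gcd(a,b)=1$, we have $S_{12}=bj$ for an integer $j$ with
$$|j|\lesssim\min\Big(\frac K{|b|N},\frac M{|a|L}\Big)\le2\mu.$$
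Similarly $S_{21}=aj'$ with $|j'|\lesssim\mu$. So each value of $(x_1,x_2)$ has probability
$$\lesssim(1+Z^2/p)^2(1+\mu)^2(PR)^{-2}\ll p^{6\delta-1-2\eta}.$$
This proves (17).

### 6.5. Proof of (17) when $Z>p^{1/2+\delta}$

Take two independent samples, and mark the second with tildes. Given $\tilde\Gamma$, the value $\tilde x_2$ determines $\tilde\ell_2/\tilde m_2$ modulo $p$. Since $R<p$, it determines this fraction exactly, which leaves at most $H$ choices for $\tilde v_2$. So the condition $x_2=\tilde x_2$ contributes a factor at most $H/R$.

Put $D=w\tilde w'^{\,\mathsf T}-w'\tilde w^{\mathsf T}$. Its determinant is $\det\Gamma\det\tilde\Gamma\ne0$. Write $D=c\,(e_{ij})$, where $c\le P$ is the gcd of its entries. Then
$$|e_{11}|\le K^2/c,\qquad|e_{12}|,|e_{21}|\le P/c,\qquad|e_{22}|\le N^2/c.$$
The column lattice of $\Gamma$ contains that of $D$. By (6), it has $\lesssim1$ points in $[-K,K]\times[-N,N]$. So by Lemma 7, each $D$ arises from $\lesssim c$ pairs $(\Gamma,\tilde\Gamma)$.

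With $v_1=(\ell,m)$ and $\tilde v_1=(\tilde\ell,\tilde m)$, the condition $x_1=\tilde x_1$ reads
$$e_{11}\ell\tilde\ell+\lambda(e_{12}\ell\tilde m+e_{21}m\tilde\ell)+\lambda^2e_{22}m\tilde m\equiv0\pmod p.\tag{18}$$
Let $\Sigma$ count the resulting solutions $(c,(e_{ij}),v_1,\tilde v_1)$, each with weight $c$. Then $\operatorname{col}(x_1,x_2)\lesssim\Sigma/(P^4R^3)$. We shall show that
$$\Sigma\lesssim(1+\mu)P^2R+\frac{P^4R^2}p+\frac{P^4R^3}{Z^2}.\tag{19}$$
This gives $\operatorname{col}(x_1,x_2)\lesssim(1+\mu)(PR)^{-2}+(pR)^{-1}+Z^{-2}$, and hence (17). Note that $e_{12}e_{21}\ne0$ whenever $e_{11}e_{22}=0$.

**(a) $e_{11}=e_{22}=0$.** Choose $e_{12},\ell,\tilde m$ in $O(PR/c)$ ways. Then $e_{21}m\tilde\ell$ is one of $O(1+PR/(cp))$ non-zero integers. The contribution to $\Sigma$ is $\lesssim P^2R+P^2R^2/p$.

**(b) Exactly one of $e_{11},e_{22}$ vanishes.** By symmetry let $e_{22}=0$. Restrict $g=\gcd(\ell,\tilde\ell)$ to a dyadic range $[Q,2Q)$. Put
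$$u_0=e_{11}\ell\tilde\ell/g\ne0,\qquad u_1=(e_{12}\ell\tilde m+e_{21}m\tilde\ell)/g.$$
Then $(u_1,-u_0)\in\Lambda$, and $|u_1|KL+|u_0|MN\ll Y$, where $Y=KLPR/(cQ)$. By the definition of $Z$ and (6), there are $\ll Y/Z+Y^2/(pPR)$ such vectors.

Each vector leaves $\lesssim1$ choices for $e_{11},\ell,\tilde\ell$, since these divide $u_0$. The non-zero integer $e_{12}\tilde m$ then lies in a fixed class modulo $\tilde\ell/g$, and it determines $e_{21}m$. This leaves $\lesssim1+PMQ/(cL)$ choices. The contribution is
$$\lesssim\sum_{c\le P}\Big(c+\frac{PMQ}L\Big)\Big(\frac{KLPR}{cQZ}+\frac{(KL)^2PR}{c^2Q^2p}\Big)\lesssim P^2R\,\frac{KL+KM}Z+\frac{P^4R^2}p.$$
We have $KM/Z\le\mu$. Also $Z\ge\min(KL,p)$, so $KL/Z\le1+PR/p$. This is acceptable in (19).

**(c) $e_{11}e_{22}\ne0$.** Fix $c$, $g=\gcd(\ell,\tilde\ell)$ and $g'=\gcd(m,\tilde m)$. Put
$$u_0=\frac{e_{11}\ell\tilde\ell}{g^2},\qquad u_1=\frac{e_{12}\ell\tilde m+e_{21}m\tilde\ell}{gg'},\qquad u_2=\frac{e_{22}m\tilde m}{g'^2}.$$
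With $\lambda'\equiv\lambda g'/g$, condition (18) places $\mathbf u$ in the lattice $u_0+\lambda'u_1+\lambda'^2u_2\equiv0$, of index $p$. It also lies in the box $|u_i|\le2U_i$, where
$$U_0=\frac{(KL)^2}{cg^2},\qquad U_2=\frac{(MN)^2}{cg'^2},\qquad U_1=\sqrt{U_0U_2}=\frac{PR}{cgg'}.$$
Each $\mathbf u$ leaves $\lesssim1$ choices for $e_{11},e_{22},v_1,\tilde v_1$. Since $\gcd(\ell\tilde m,m\tilde\ell)\le H^2gg'$, it then leaves $\lesssim1+Pgg'/(cR)$ choices for $(e_{12},e_{21})$.

We claim that the number $\mathcal N$ of lattice points in the box with $u_0u_2\ne0$ satisfies
$$\mathcal N\ll U_1+\frac{U_1^3}p+\frac{c(gg')^2U_1^3}{Z^2}.\tag{20}$$
If the lattice points in the box lie on a line, then $\mathcal N\ll\min(U_0,U_2)\le U_1$. If they span $\mathbb R^3$, use (6).

Suppose that they span a plane. Let $\xi=(\xi_0,\xi_1,\xi_2)$ be the cross product of a basis of the lattice they generate. Modulo $p$, the vector $\xi$ is a multiple of $(1,\lambda',\lambda'^2)$. Put $\Xi=\max_i|\xi_i|U_i$. Projecting along a coordinate attaining this maximum and applying (6) gives $\mathcal N\ll U_1^3/\Xi$.

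If $\xi_0\xi_2\ne\xi_1^2$, their difference is a non-zero multiple of $p$, so $\Xi\gg U_1\sqrt p$. Otherwise $\xi=s(a'^2,a'b',b'^2)$ for some integers $s\neq0$, $a'$, $b'$. There are three possibilities.

* If $a'b'=0$, the plane is $u_0=0$ or $u_2=0$, so $\mathcal N=0$.
* If $a'b'\neq0$ and $p\mid s$, then $\Xi\ge pU_1$.
* If $a'b'\neq0$ and $p\nmid s$, then $b'\equiv\lambda'a'$. So $(a'g',b'g)\in\Lambda$, which gives $Z\le2gg'(c\,\Xi)^{1/2}$.

Since $U_1^2/\sqrt p\le U_1+U_1^3/p$, the bound (20) holds in every case.

Finally, multiply (20) by $c+Pgg'/R$ and sum over $c\le P$, $g\le L$ and $g'\le M$. The first term contributes $\lesssim P^2R$. For the other two, use $c+Pgg'/R\le2cgg'P/R$. They contribute $\lesssim P^4R^2/p$ and $\lesssim P^4R^3/Z^2$. This proves (19), and completes the proof of Theorem 3. ∎
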